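# A Dichotomy for Subgraph Polynomials of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subgraph polynomial of a bipartite graph $F$ is the sum of the monomials of all copies of $F$ in $K_{n,n}$. A perfect matching gives the permanent. Existing classifications of these polynomials require $F$ to be much smaller than the host graph, and Dwivedi, Pago, and Seppelt (2026) asked what happens for patterns of linear size.

We treat all bipartite simple patterns, including spanning ones. Let $\tau(F)$ be the least number of vertices to delete so that all remaining vertices on one side have the same neighbourhood. We prove unconditionally that the optimal orbit size of a symmetric circuit for the subgraph polynomial is $n^{\tau(F)^{\Theta(1)}}$. In particular, a family of subgraph polynomials lies in $\mathsf{symVP}$ if, and only if, $\tau$ is bounded. The same parameter governs unrestricted circuits: the family lies in $\mathsf{VF}$ if $\tau$ is bounded, and it is $\mathsf{VNP}$-complete if $\tau\ge n^\varepsilon$.

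The proofs rest on character sums that annihilate all homomorphism polynomials of small treewidth, however large their patterns are.

## 1 Introduction

Which counting polynomials are as hard as the permanent? A natural setting for this question is the class of *subgraph polynomials*. Identify a bipartite simple graph $F$ with its $n\times n$ bi-adjacency matrix, padding with isolated vertices if necessary. Let $\operatorname{Orb}(F)$ be the set of matrices obtained from $F$ by permuting rows and columns, and put

$$\operatorname{sub}_F=\sum_{G\in \operatorname{Orb}(F)}x^G,\qquad x^G=\prod_{i,j}x_{ij}^{G_{ij}}.$$

Examples are the permanent and the generating polynomials of Hamiltonian cycles, bicliques, and copies of a given spanning tree. Subgraph polynomials form the monomial basis of the multilinear *matrix-symmetric* polynomials, that is, those invariant under $\mathrm{Sym}_n\times\mathrm{Sym}_n$.

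Small patterns are well understood. Their counting complexity is determined by the vertex cover number [CM14], which is explained by expanding subgraph counts into homomorphism counts [CDM17]. Dawar, Pago, and Seppelt [DPS26a] obtained the same criterion for symmetric circuits when the pattern has $o(n)$ vertices. They also showed that $\mathsf{symVP}$ consists of the linear combinations of homomorphism polynomials of bounded treewidth. Dwivedi, Pago, and Seppelt [DPS26b] extended this theory to formulas and skew circuits, and proved $\mathsf{VNP}$-hardness for linear combinations of polynomially many patterns on $n^{1-\varepsilon}$ vertices.

These classifications use the linear independence of homomorphism polynomials, which fails for large patterns. A polynomial may have one expansion of large treewidth and another of bounded treewidth. The lower bound for the permanent [DW25] avoids this obstacle through a construction specific to matchings. The complexity of general subgraph polynomials of linear size is asked for in [DPS26b, Section 4], which refers to a conjecture in [DPS26a]. Hardness of monomial symmetric polynomials is subject to a similar restriction: the recent classification [BCDJ26] needs at least as many variables as the degree.

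We classify subgraph polynomials without any size restriction. Call a $0/1$ matrix *additive* if all its rows are equal or all its columns are equal. Let $\tau(F)$ be the least number of rows and columns whose deletion makes $F$ additive. This is at most the vertex cover number of $F$ and of its bipartite complement, but it can be far smaller than both: $\tau(K_{n/2,n})=0$.

**Theorem A.** *Let $F$ be an $n\times n$ matrix with entries in $\{0,1\}$. If $\operatorname{sub}_F$ is a linear combination of homomorphism polynomials of patterns of treewidth less than $k$, then $\tau(F)=O(k^{37})$.*

The implied constant is absolute, and the number and size of the patterns are unrestricted. This yields an unconditional dichotomy.

**Theorem B.** *For every family $(F_n)$ of $n\times n$ matrices with entries in $\{0,1\}$, the following are equivalent:*

1. *$\tau(F_n)$ is bounded;*
2. *$(\operatorname{sub}_{F_n})$ has matrix-symmetric formulas of polynomial size;*
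3. *$(\operatorname{sub}_{F_n})\in\mathsf{symVF}$;*
4. *$(\operatorname{sub}_{F_n})\in\mathsf{symVP}$.*

*Moreover, once $\tau=\tau(F)$ exceeds an absolute constant, the least orbit size of a matrix-symmetric circuit for $\operatorname{sub}_F$ lies between $n^{\Omega(\tau^{1/37})}$ and $n^{O(\tau)}$.*

Thus the hierarchies of [DPS26b, DDPS26] collapse on subgraph polynomials. We then drop the symmetry requirement on the circuits.

**Theorem C.** *Let $(F_n)$ be as in Theorem B and let $\varepsilon>0$. If $\tau(F_n)$ is bounded, then $(\operatorname{sub}_{F_n})\in\mathsf{VF}$. If $\tau(F_n)\ge n^\varepsilon$ for all large $n$, then $(\operatorname{sub}_{F_n})$ is $\mathsf{VNP}$-complete under $c$-reductions.*

Two recent preprints announce $\mathsf{VP}\ne\mathsf{VNP}$ [Cla26, Ope26]. Nothing here relies on them. If they are correct, Theorem C gives unconditional superpolynomial lower bounds for general circuits.

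One ingredient of Theorem C also removes the bound on the number of patterns from the $\mathsf{VNP}$-hardness theorem in [DPS26b, Section 3.3], another point raised there.

**Theorem D.** *Let $\varepsilon>0$. Let $(f_n)$ be a $p$-family of linear combinations of homomorphism polynomials of pairwise non-isomorphic patterns with at most $n^{1-\varepsilon}$ vertices, none of them isolated. If for all large $n$ some pattern with non-zero coefficient in $f_n$ has treewidth at least $n^\varepsilon$, then $(f_n)$ is $\mathsf{VNP}$-hard under $c$-reductions.*

## 2 Preliminaries

The field has characteristic zero, and logarithms are binary.

**Matrices.** A *line* is a row or a column, and its *degree* is its number of ones. We write $\operatorname{vc}(F)$ for the least number of lines covering all ones, and $\overline F$ for the entrywise complement. A quadruple $(i,i',j,j')$ is *twisted* if
$$F_{ij}+F_{i'j'}\ne F_{ij'}+F_{i'j}.$$
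A $0/1$ matrix has no twisted quadruple if, and only if, it has the form $\alpha_i+\beta_j$. This holds exactly when it is additive, since otherwise three values would occur.

A *restriction* keeps precisely those rows whose degree lies in a given set, or does the same for columns. The *basic operations* are transposition, complementation, and restriction to an interval of degrees. The definitions of $\operatorname{sub}_F$ and $\tau(F)$ extend to rectangular matrices.

**Homomorphism polynomials.** For a bipartite multigraph $H$, let
$$\hom_H=\sum_h\prod_{uv\in E(H)}x_{h(u),h(v)},$$
where $h$ maps one side to rows and the other to columns. Let $\mathfrak T^k$ be the span of the $\hom_H$ with $\operatorname{tw}(H)<k$. By Möbius inversion, a matrix-symmetric polynomial of degree $d$ is a linear combination of $\hom_H$ with at most $d$ edges and no isolated vertices. The *colourful* polynomial of a simple graph $S$ is
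$$\operatorname{colhom}_{S,\ell}=\sum_{z\colon V(S)\to[\ell]}\ \prod_{uv\in E(S)}y_{uv}(z(u),z(v)).$$

**Circuits.** A circuit is *matrix-symmetric* if all row and column permutations extend to automorphisms. Its *orbit size* is the size of a largest orbit of gates. The classes $\mathsf{symVP}$ and $\mathsf{symVF}$ are given by such circuits and formulas of polynomial orbit size. A *$c$-reduction* is a polynomial-size circuit with oracle gates. We use two known results.

**Fact 2.1** (support theorem [DW25, Theorem 6.2], combined with [DPS26a, Lemma 5.21]). *There is a constant $c$ with the following property. Let $n>8$ and $1\le k\le n/4$. A matrix-symmetric circuit on $n\times n$ variables with orbit size at most $\binom nk$ computes an element of $\mathfrak T^{ck}$.*

**Fact 2.2** ([CC16]; [DPS26b, Section 8.1]). *Let $\Gamma_t$ be the $t\times t$ grid.*

1. *For some $k=t^{O(1)}$, every graph of treewidth at least $k$ has a connected simple subgraph of maximum degree at most $3$ with a $\Gamma_t$-minor.*
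2. *If a bipartite simple graph $S$ has a $\Gamma_t$-minor, then $\operatorname{colhom}_{\Gamma_t,\ell}$ is a projection of $\operatorname{colhom}_{S,\ell}$.*
3. *The family $(\operatorname{colhom}_{\Gamma_t,4t^2})$ is $\mathsf{VNP}$-complete under $p$-projections.*

We also need three standard observations.

- **Halving.** In a non-empty set of at most $2^q$ binary vectors, some vector is singled out by at most $q$ coordinates. To see this, repeatedly pass to the minority value of a non-constant coordinate.
- **Independence.** A digraph with $v$ vertices and out-degree at most $D$ has an independent set of size at least $v/(2D+1)$.
- **Designs.** For a prime $p\ge t$, a set of $tp$ points has $p^2$ subsets of size $t$ such that each point lies in $p$ of them and two points lie in at most one. Take the graphs of the affine functions over $\mathbb F_p$ on $t$ arguments.

## 3 Main contributions

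### 3.1 Tests for large treewidth

We group rows and columns into blocks of prime size $N\approx 4k$ and form products of Fourier coefficients of the resulting tiles. Averaged over homomorphisms from $H$, such a product vanishes unless $H$ has a subgraph in which most degrees are at least $N$. The idea is a relative of the parity argument behind Cai–Fürer–Immerman graphs [CFI92]. It needs no linear independence, and it survives multiplication by an arbitrary polynomial of comparable degree.

Two different arguments make these tests non-zero on $\operatorname{sub}_F$.

- In a dense pattern, the test has so many factors that the additional polynomial can isolate a single copy of a submatrix. Comparing the number of edges with the logarithm of the number of copies is in the spirit of Müller's edge reconstruction theorem [Mül77] and of the Fourier method of [CN25].
- In a sparse pattern, almost every edge gets its own factor. The product of the roots of unity then depends only on the degrees, so no cancellation occurs.

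Section 5 develops these tools. Section 6 combines them to bound $\tau(F)$ polynomially in $k$ and $\log n$, and Section 7 removes the dependence on $n$.

### 3.2 Unrestricted circuits

In the dense case, the test has low degree. It therefore detects a small pattern of large treewidth in the Taylor expansion of $\operatorname{sub}_F$ at the all-ones matrix. We extract this pattern by combining a generic substitution with Curticapean's CFI filter [Cur24]. In the sparse case, we obtain the permanent by fixing entries and degrees. This is done in Section 8.

## 4 Outlook

**The exponent.** We have not optimised the exponent $37$. Is the least treewidth of an expansion of $\operatorname{sub}_F$ in fact $\Theta(\tau(F))$?

**Slowly growing $\tau$.** Theorem B is exhaustive, whereas Theorem C leaves open the range in which $\tau$ is unbounded but subpolynomial. Theorem 8.3 gives a quantitative reduction once $\tau$ exceeds a fixed power of $\log n$. Does $\mathsf{VFPT}\ne\mathsf{VW}[1]$ exclude polynomial-size circuits for all unbounded $\tau$?

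**Counting width.** Our tests do not produce pairs of graphs that are equivalent in counting logic. We leave open whether $\tau$ also determines the counting width of $\operatorname{sub}_F$ on weighted graphs.

## 5 Character tests

Fix $k\ge1$. Let $N$ be the least prime with $N\ge4k$, so that $N\le 8k$. Let $\omega$ be a primitive $N$-th root of unity in an extension field.

A *blocking* is a collection of disjoint *blocks*, each consisting of $N$ rows or of $N$ columns. The lines of a block have *positions* numbered by $\mathbb Z_N$. All other lines are *pinned* and have position $0$. A *tile* is the intersection of a row block or pinned row with a column block or pinned column. It is *full* if both are blocks.

The *profile* of a matrix is the list of its tile sums. The *fibres* of $F$ are the classes of matrices in $\operatorname{Orb}(F)$ with equal profile. For a tile $T$, put
$$\widehat G_T(a,b)=\sum_{(i,j)\in T}\omega^{a\operatorname{pos}(i)+b\operatorname{pos}(j)}\,G_{ij}.$$
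By Fourier inversion, a full tile is additive if, and only if, $\widehat G_T(a,b)=0$ for all $a,b\ne0$.

A *test* is a function
$$Z(G)=Q(G)\prod_{T\in K}\widehat G_T(a,b),$$
where $K$ is a non-empty set of full tiles, $a,b\in\mathbb Z_N\setminus\{0\}$, and $Q$ is a polynomial in the entries of degree at most $|K|/(4k)$. We call $F$ *$k$-balanced* if, for every blocking, every test sums to zero over every fibre.

**Lemma 5.1.** *Let $Z$ be a test and $M$ a profile. The linear functional that sends $x^G$ to $Z(G)$ if $G$ has profile $M$, and to $0$ otherwise, annihilates $\mathfrak T^k$. In particular, if $\operatorname{sub}_F\in\mathfrak T^k$, then $F$ is $k$-balanced.*

*Proof.* Let $\operatorname{tw}(H)<k$. Write $\hom_H=\sum_h x^{G_h}$, where $G_h$ counts the edges that $h$ sends to each entry. By Fourier inversion and linearity, we may assume that $Q$ is a product of $q\le |K|/(4k)$ forms $\widehat G_T(a',b')$ with arbitrary $T,a',b'$.

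Each factor of $Z(G_h)$ is a sum over the edges of $H$ sent to its tile. Expand the product, so that each factor selects one edge. Fix this selection, and fix for every vertex the block or pinned line to which it is sent. This determines the profile.

The remaining sum over positions factorises over the vertices. A vertex sent to a block contributes $\sum_{i\in\mathbb Z_N}\omega^{ci}$, where $c$ is the sum of the frequencies of the factors that selected an incident edge. Suppose that none of these contributions vanishes.

The edges selected by the factors in $K$ lie over distinct tiles. Hence they form a simple subgraph $H'$ with $|K|$ edges. At most $2q$ vertices are incident with an edge selected by $Q$. At every other vertex of $H'$, the number $c$ is $a$ or $b$ times the degree in $H'$, so this degree is a positive multiple of $N$. Therefore
$$|V(H')|\le 2q+2|K|/N\le |K|/k.$$
But a simple graph of treewidth less than $k$ has at most $k-1$ times as many edges as vertices. This is a contradiction. ∎

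**Lemma 5.2.** *Being $k$-balanced is preserved by transposition, complementation, and all restrictions.*

*Proof.* Transposition is immediate. Complementation maps fibres to fibres, changes the sign of $\widehat G_T(a,b)$ for full tiles and $a,b\neq0$, and preserves the degree of $Q$.

Let $F'$ consist of the rows of $F$ with degree in $D$. Extend a blocking for $F'$ by pinning the additional rows. Consider those $G\in\operatorname{Orb}(F)$ in which all additional rows have degree outside $D$. Their remaining rows form a member of $\operatorname{Orb}(F')$, and by symmetry every member arises equally often. The degree of a pinned row is determined by the profile. Hence the preimage of a fibre of $F'$ is a union of fibres of $F$. ∎

### 5.1 Dense matrices

**Lemma 5.3.** *Let $q\ge1$. Let $\Psi$ be a set of $0/1$ matrices that have at most $2^q$ distinct restrictions to the union of the full tiles. If some member has at least $4kN^2q$ non-additive full tiles, then some test has non-zero sum over $\Psi$.*

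*Proof.* By pigeonhole, there are $a,b\ne0$ and a set $K$ of at least $4kq$ full tiles such that $P(G)=\prod_{T\in K}\widehat G_T(a,b)$ is non-zero on that member. Apply halving to the restrictions on which $P\neq0$. This gives a product $Q$ of at most $q$ factors $G_{ij}$ or $1-G_{ij}$ that selects exactly one of them. The sum of $QP$ over $\Psi$ is a positive multiple of a non-zero value of $P$. ∎

Call $F$ *$\Lambda$-flat at scale $s$* if the following holds. Whenever $i,i',j,j'$ are drawn independently and uniformly from four sets of rows and columns, each of size at least $s$, the quadruple is twisted with probability at most $\Lambda/s$. Flatness passes to submatrices, complements, and transposes.

**Lemma 5.4.** *Let $\lambda\ge1$ be an integer and put $\Lambda=256kN^4\lambda$. Suppose that, for all $a,b$, the matrix $F$ has at most $2^{\lambda(a+b)}$ distinct $a\times b$ submatrices, with lines taken in any order. If $F$ is not $\Lambda$-flat at scale $s$, then some test of degree at most $s^2$ has non-zero sum over $\operatorname{Orb}(F)$.*

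*Proof.* Necessarily $s>\Lambda$. By averaging, the four sets violating flatness may be taken to have size exactly $s$. They span an $a\times b$ submatrix with $s\le a,b\le2s$ and more than $\Lambda s^3$ twisted quadruples.

Choose $\lfloor a/N\rfloor$ row blocks and $\lfloor b/N\rfloor$ column blocks at random inside it. The expected number of non-additive full tiles is at least
$$\frac{ab}{4N^2}\cdot\frac{\Lambda s^3}{a^2b^2}\ge\frac{\Lambda s}{16N^2}=4kN^2\cdot4\lambda s.$$
Apply Lemma 5.3 with $\Psi=\operatorname{Orb}(F)$ and $q=4\lambda s$. The test has degree at most $2|K|\le8s^2/N^2\le s^2$. ∎

### 5.2 Sparse matrices

**Lemma 5.5.** *Let $F$ be $k$-balanced. Suppose that all column degrees are at most $\Delta$ and all row degrees lie in $[d,2d)$, for integers $d,\Delta\ge1$. Then $F$ has $O(k^5\Delta^2)$ rows.*

*Proof.* Put $w=100kN\Delta$ and suppose that there are at least $100kw^2$ rows. The number $e$ of ones then satisfies $w^2d\le e/(100k)$.

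*The blocking.* Sort the rows by degree and cut them into *windows* of $w$ consecutive rows, pinning the fewer than $w$ rows left at the end. Split each window randomly into blocks. Independently, split each class of columns of equal degree randomly into blocks, pinning fewer than $N$ columns per class.

Let $K$ be the set of full tiles in which $F$ has exactly one $1$. A $1$ fails to lie in such a tile for one of three reasons.

- It lies in a pinned line. There are at most $2wd+N\Delta^2$ such ones.
- It shares its tile with a $1$ in the same column. This has probability at most $\Delta N/w=1/(100k)$.
- It shares its tile with a $1$ in another column. Suppose its column belongs to the class of the $m_j\ge N$ columns of degree $j$. Its row block contains at most $2dN$ ones, so the probability is at most $2dN^2/m_j$. The class contains $jm_j$ ones. Summing over $j$, the expected number of such ones is at most $2dN^2\Delta^2$.

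The first and third bounds add up to at most $w^2d$. We may therefore fix a blocking with $e-|K|\le e/(50k)$.

*Fixing the degrees.* Let $G$ be in the fibre of $F$. The profile determines the sum of the degrees in each window. In the first window this sum is as small as possible, so the window has the same multiset of degrees in $G$ as in $F$. By induction, this holds for every window. The same argument for the column classes shows that each column has the same degree in $G$ as in $F$.

Fewer than $d$ windows contain rows of different degrees. For each row in such a window, take a polynomial of degree less than $w$ in the row sum that, among the degrees occurring in the window, indicates the degree of this row in $F$. Let $Q_0$ be the product of these polynomials. Then $\deg Q_0\le w^2d$. On the fibre, $Q_0$ indicates that every line in a block has the same degree as in $F$.

*The test.* Consider
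$$\chi(G)=\prod_{G_{ij}=1}\omega^{\operatorname{pos}(i)+\operatorname{pos}(j)}=\omega^{\sum_i\operatorname{pos}(i)\deg(i)+\sum_j\operatorname{pos}(j)\deg(j)}.$$
It equals $\chi(F)$ whenever $Q_0(G)=1$. Hence $Q_0\chi$ has non-zero sum over the fibre.

On a tile with sum $\mu$, the corresponding factor of $\chi$ is the $\mu$-th elementary symmetric polynomial in the values $\omega^{\operatorname{pos}(i)+\operatorname{pos}(j)}G_{ij}$. For $T\in K$, this is $\widehat G_T(1,1)$. So on the fibre,
$$Q_0\chi=Q\prod_{T\in K}\widehat G_T(1,1),\qquad\deg Q\le w^2d+e-|K|\le\frac{3e}{100k}\le\frac{|K|}{4k}.$$
This is a test, contradicting balancedness. ∎

## 6 The structure of balanced matrices

Call a matrix *thin* if at most a tenth of the entries of each line are ones.

**Lemma 6.1.** *If $G$ is thin and $\Lambda$-flat at scale $s$, then every submatrix with at least $s$ rows and $s$ columns has density of ones at most $2\Lambda/s$.*

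*Proof.* Draw $i,j$ from the submatrix and $i',j'$ from all rows and columns. Given $G_{ij}=1$, the other three entries are all zero with probability at least $7/10$. In that case the quadruple is twisted. ∎

**Lemma 6.2.** *Let $F$ be $\Lambda$-flat at scale $s=10^5\Lambda$. Then there are at most four thin matrices $G_i$, each obtained from $F$ by at most six basic operations, such that*
$$\tau(F)\le O(\Lambda)+\sum_i\operatorname{vc}(G_i).$$

*Proof.* We may assume that $F$ is $n\times m$ with $n,m\ge100s$. Put $\theta=1/100$. Flatness rules out a twist probability of $\theta^2$ or more on sets of size at least $s$. Call a line *medium* if each of the two values fills at least a $\theta$-fraction of it.

Let $i$ be a medium row and $j$ a medium column. For random $i',j'$, with probability at least $\theta^2$ both $F_{ij'}$ and $F_{i'j}$ differ from $F_{ij}$, and then the quadruple is twisted. So, after transposing if necessary, there are fewer than $s$ medium rows. We delete them. The other rows form a set $B_0$ of rows with density of ones below $\theta$ and a set $B_1$ of rows with density of zeros below $\theta$.

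We treat $B_0$; the set $B_1$ is treated in the complement. If $|B_0|<2s$, we delete it. Otherwise, consider the submatrix formed by $B_0$.

Let $j$ be a medium column of this submatrix. Two random rows of $B_0$ differ at $j$ with probability at least $2\theta(1-\theta)$. Any two rows of $B_0$ are both zero at a random column with probability at least $1-2\theta$. Hence there are fewer than $s$ medium columns, and we delete them. The others form a set $C_0$ of mostly zero columns and a set $C_1$ of mostly one columns.

Counting ones gives $|C_1|\le2\theta m$, so $|C_0|\ge m/2$. Thus $F[B_0,C_0]$ is thin.

If $|C_1|<s$, we delete $C_1$. Otherwise, let $E\subseteq B_0$ consist of the rows that are zero on at least a tenth of $C_1$. Draw $i\in E$, $i'\in B_0$, $j\in C_1$, and an arbitrary column $j'$. With probability at least $(1-\theta)(1-2\theta)/10$, the entry $F_{i'j}$ is the only $1$ among the four. Hence $|E|<s$, and we delete $E$. The complement of $F[B_0\setminus E,C_1]$ is thin.

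Now delete minimum covers of the at most four thin matrices. What remains has at most two classes of equal rows and four classes of equal columns. Delete the classes with fewer than $s$ members. A remaining twisted quadruple would give four sets with twist probability $1$. So the remaining matrix is additive. ∎

For an integer $\lambda\ge1$, call $F$ *$\lambda$-tame* if

1. it has at most $2^{\lambda(a+b)}$ distinct ordered $a\times b$ submatrices for all $a,b$, and
2. in every submatrix of $F$ or $\overline F$, the row degrees meet at most $\lambda$ of the intervals $[2^i,2^{i+1})$, $i\ge0$, and so do the column degrees.

Every $n\times m$ matrix is $\lceil\log 2nm\rceil$-tame.

**Proposition 6.3.** *If $F$ is $k$-balanced and $\lambda$-tame, then $\tau(F)=O(k^{15}\lambda^3)$.*

*Proof.* The orbit is a union of fibres. So, by Lemma 5.4, $F$ is $\Lambda$-flat at all scales, with $\Lambda=O(k^5\lambda)$. It suffices to bound $\operatorname{vc}(G)$ for a thin matrix $G$ from Lemma 6.2. By Lemma 5.2, $G$ is $k$-balanced.

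Put $\Delta=8\Lambda$. Call a line of $G$ *light* if its degree is at most $\Delta$, and *heavy* otherwise. Restrict to the light columns, and then to each dyadic interval of row degrees. By Lemma 5.5, at most $c=O(\lambda k^5\Delta^2)$ rows have a $1$ in a light column. Likewise, at most $c$ columns have a $1$ in a light row.

Let $h$ be the number of heavy lines. By Lemma 6.1, at most $2\Lambda h$ ones lie in both a heavy row and a heavy column. All but $2c$ heavy lines contain only such ones. Therefore
$$\Delta(h-2c)\le4\Lambda h,$$
and so $h\le4c$. The heavy lines and the $c$ rows above cover $G$. Thus $\operatorname{vc}(G)\le5c=O(k^{15}\lambda^3)$. ∎

In particular, $\operatorname{sub}_F\in\mathfrak T^k$ implies $\tau(F)=O(k^{15}\log^3 2nm)$ for matrices of every shape.

## 7 The symmetric dichotomy

To remove the factor $\log n$, we show that a balanced square matrix is tame with a parameter depending only on $k$ and $\log\tau$.

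### 7.1 Matrices with a small cover

**Lemma 7.1.** *Let $\rho\ge2$. Let $F$ be $k$-balanced, with $\operatorname{vc}(F)\le\rho$ and at least $\rho^3$ rows. Then $O(k^7\log^3\rho)$ rows contain at least $\rho^3$ zeros and at least $\rho^3$ ones.*

*Proof.* Fix a cover of size at most $\rho$. Lines of degree greater than $\rho$ belong to it, so we may assume $\rho\ge100k$.

Delete the at most $\rho$ columns of degree greater than $\rho$. At most $\rho+\rho^2$ rows remain non-zero. Now keep only the zero rows and the *active* rows, namely those with at least $\rho^2$ zeros and $\rho^2$ ones. The resulting matrix is $k$-balanced. Let $A$ be the submatrix of its $h\le\rho$ active rows. It suffices to bound $h$.

Put each active row at position $0$ of a block and fill the block with zero rows. Pin the other rows. Whatever the column blocks are, each member $G$ of the fibre has a non-zero row in every row block, and hence exactly one. These rows form the matrix
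$$A'_{uj}=\sum_{i\in u}G_{ij},$$
where $u$ ranges over the row blocks. It belongs to $\operatorname{Orb}(A)$ and agrees with $A$ on the pinned columns. Call the other columns *free*. Once we know which rows of $A$ have moved to a given set of row blocks, we know the multiset of free columns of $A'$ on those blocks. Indeed, it is the multiset of all columns minus the pinned ones.

*Most columns are close to each other.* Put $\Delta=16kN^3\lceil\log\rho\rceil$. Suppose that $A$ has $h$ disjoint pairs of columns, each at Hamming distance at least $\Delta$. Extend the pairs to $h$ column blocks. Then at least $h\Delta$ full tiles are non-additive. The members of the fibre have at most
$$N^h\,h!\,(Nh)!\le2^{4Nh\log\rho}$$
restrictions to the full tiles. Lemma 5.3 gives a contradiction.

By taking a maximal family of such pairs, we find a vector $b$ such that all but $2h$ columns are at distance less than $\Delta$ from $b$. Call these columns *good*.

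*Private columns.* Choose a prime $p\ge12k\log\rho$ with $p=O(k\log\rho)$, and put $t=Np$. Suppose for a contradiction that $h\ge2t(2p\Delta+1)$. This threshold is $O(k^7\log^3\rho)$.

At least half of the active rows $u$ have the same value $b_u=\beta$. For each of them, choose $p$ good columns that differ from $\beta$ at $u$. Draw an arc from $u$ to another such row $u'$ if one of these columns also differs from $\beta$ at $u'$. The out-degree is at most $p\Delta$, so there is an independent set $R$ of $t$ rows. Every $u\in R$ thus has $p$ *private* columns, which differ from $\beta$ at $u$ and nowhere else in $R$.

Take a design of $p^2$ subsets $U\subseteq R$ of size $N$. For each $U$, form a column block consisting of one private column for each $u\in U$. Pin the other columns. Let $K$ consist of the $Np^2$ tiles $(u,U)$ with $u\in U$.

*Isolation.* There are only $tp<\rho^2$ free columns, so each row in $R$ has a $1$ in a pinned column. The product of these $t$ entries selects the members of the fibre whose non-zero rows in the blocks of $R$ are at position $0$. We consider only these members.

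For $u\in R$, row $u$ of $A'$ differs from $\beta$ in exactly one column of block $U$ if $u\in U$, and in none otherwise. For distinct $u,u'\in U$, the quadratic polynomial
$$y_{uu'}=\sum_{j\text{ in block }U}(A'_{uj}-\beta)(A'_{u'j}-\beta)$$
indicates whether the two columns coincide. Since $u,u'$ lie together only in $U$, the vector $y$ is determined by the multiset of free columns on $R$. It therefore takes at most $h^t$ values.

By halving, we obtain a polynomial $Q$ that selects the members with positions $0$ and one particular value of $y$, where
$$\deg Q\le t+2t\log h\le3Np\log\rho\le |K|/(4k).$$

The selected set is non-empty and closed under permuting the columns within each block. The value of $y$ partitions each $U$ into classes of some sizes $s_1,\dots,s_l$, with sum $N$. Averaging $\prod_{u\in U}\widehat G_{(u,U)}(1,1)$ over the permutations of block $U$ gives a fixed non-zero multiple of
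$$\sum_{j_1,\dots,j_l\in\mathbb Z_N\text{ distinct}}\omega^{s_1j_1+\dots+s_lj_l}=(-1)^{l-1}(l-1)!\,N.$$
The equality follows by Möbius inversion over set partitions, because no proper non-empty subsum of the $s_i$ is divisible by $N$.

Thus all selected members have the same non-zero average. The test $Q\prod_{T\in K}\widehat G_T(1,1)$ has non-zero sum over the fibre, a contradiction. ∎

### 7.2 Proofs of Theorems A and B

*Proof of Theorem A.* By Lemma 5.1, $F$ is $k$-balanced. Put $r=\tau(F)$ and assume $r\ge2$. We claim that $F$ is $\lambda$-tame for some $\lambda=O(k^7\log^3r)$. Proposition 6.3 then gives $r=O(k^{36}\log^9r)$, and hence $r=O(k^{37})$.

Put $W=8r^9$. If $n<W$, the claim is immediate. Assume $n\ge W$. After transposing if necessary, there are $r$ *special* lines whose deletion leaves all rows constant. Let $B_0$ be the set of rows of degree at most $n/2$, and $B_1$ the set of other rows. The special lines cover the ones in $B_0$ and the zeros in $B_1$.

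Let $X$ consist of

- the rows with at least $W$ zeros and $W$ ones, and
- the columns with at least $W$ zeros and $W$ ones inside one of $B_0,B_1$.

All these lines are special. We bound their number using Lemma 7.1.

For the columns, apply it with $\rho=r$ to the transposes of the submatrices $F[B_0]$ and $\overline F[B_1]$. For the rows, if both $B_0$ and $B_1$ have at least $r^3$ members, apply it to these two submatrices themselves. Otherwise $F$ or $\overline F$ has a cover of size $2r^3$, and we apply it to that matrix with $\rho=2r^3$. Altogether, $|X|=O(k^7\log^3r)$.

A special row outside $X$ has fewer than $W$ minority entries. A special column outside $X$ has fewer than $W$ minority entries within each $B_\sigma$. Let $Y$ consist of the special lines and all lines crossing them at one of these minority entries. Then $|Y|\le r+2rW$. After $X$ is deleted, all columns outside $Y$ are equal, and the rows outside $Y$ take at most two values.

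An ordered $a\times b$ submatrix is therefore specified by giving each of its lines one of $|Y|+3$ labels, one of which means "in $X$", and listing the entries on the lines in $X$. There are at most
$$(|Y|+3)^{a+b}\,2^{|X|(a+b)}$$
possibilities. In any submatrix of $F$ or $\overline F$, the degrees of the rows outside $X$ lie in at most four intervals of length $|Y|$, and the same holds for the columns. Each such interval meets $O(\log r)$ dyadic intervals. Hence $F$ is $O(|X|+\log r)$-tame, as claimed. ∎

*Proof of Theorem B.* For the upper bound, let $I_0,J_0$ be ordered sets of rows and columns, of total size $\tau$, whose deletion makes $F$ additive. We may assume that the remaining rows are constant.

The *type* of a remaining row is the pair $(b,\xi)$ of its constant value and its entries on $J_0$. The type of a remaining column is its vector $\eta$ of entries on $I_0$. Let $\alpha$ and $\gamma$ record how often each row type and column type occurs. Up to a positive factor, $\operatorname{sub}_F$ equals
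$$\sum_{I,J}\ x_{I,J}^{F[I_0,J_0]}\cdot
\Biggl([z^\alpha]\prod_{i\notin I}\sum_{b,\xi}z_{b,\xi}\,x_{i,J}^{\xi}\prod_{j\notin J}x_{ij}^{\,b}\Biggr)\cdot
\Biggl([z^\gamma]\prod_{j\notin J}\sum_\eta z_\eta\,x_{I,j}^{\eta}\Biggr).$$
Here $I,J$ range over tuples of distinct rows and columns of lengths $|I_0|,|J_0|$, and brackets denote coefficient extraction.

Extracting the coefficients by interpolation gives a matrix-symmetric formula of size $n^{O(2^\tau)}$. Each gate is indexed by at most $\tau+2$ lines and by data that the group fixes. The orbit size is therefore at most $n^{\tau+2}$. This proves the upper bound and $(1)\Rightarrow(2)$.

The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are immediate. For the lower bound, let $\tau$ be sufficiently large. Theorem A gives an integer $k=\Theta(\tau^{1/37})$, with $k\le\min\{\sqrt n,n/4\}$, such that $\operatorname{sub}_F\notin\mathfrak T^{ck}$. By Fact 2.1, every matrix-symmetric circuit has orbit size greater than $\binom nk\ge n^{k/2}$. This also proves $(4)\Rightarrow(1)$. ∎

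## 8 Classical algebraic complexity

Write $f\preceq g$ if $f$ has a circuit of size polynomial in $n$ with oracle gates for $g$. We compose only a bounded number of such reductions.

### 8.1 Two reductions

**Lemma 8.1.** *Given a sum of monomials $x^G$ over a subset of $\operatorname{Orb}(F)$, one can extract under $\preceq$ the terms with prescribed entries. One can likewise extract the terms in which every row has the same degree as in $F$. If $F'$ arises from $F$ by a basic operation, then $\operatorname{sub}_{F'}\preceq\operatorname{sub}_F$.*

*Proof.* To prescribe entries, set the variables at the zeros to $0$, set those at the ones to $z$, and interpolate the coefficient in which all of the latter occur.

To prescribe row degrees, multiply row $i$ by $z^{w_i}$, where $w_i$ is its degree in $F$. By the rearrangement inequality, the coefficient of $z^{\sum_i w_i^2}$ contains exactly the required terms.

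To restrict to an interval, use the weights $0,1,2$ for rows whose degree in $F$ is below, inside, or above the interval. Take the highest coefficient and set the variables of the unwanted rows to $1$. This gives a positive multiple of $\operatorname{sub}_{F'}$.

Finally,
$$\operatorname{sub}_{\overline F}(x)=\operatorname{sub}_F(1/x)\prod_{i,j}x_{ij}.$$
Substitute $x_{ij}=1-zy_{ij}$ and replace each inverse by its geometric series up to order $n^2$. Keeping the terms of degree at most $n^2$ in $z$ and setting $z=1$ gives $\operatorname{sub}_{\overline F}(1-y)$. ∎

**Lemma 8.2.** *Let $f=\sum_Hc_H\hom_H$ be a polynomial in $n\times n$ variables of degree $n^{O(1)}$. Suppose that the patterns are pairwise non-isomorphic, have no isolated vertices, and have at most $v$ vertices. Let $S$ be a connected simple graph of maximum degree at most $3$, with at least one edge, contained in some $H$ with $c_H\ne0$. If $4v\ell\le n$, then $\operatorname{colhom}_{S,\ell}\preceq f$.*

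*Proof.* Take $v$ *base rows* and $v$ *base columns*, and identify the vertices of $S$ with some of them. For $u\in V(S)$, let $W_u$ be the set of sign vectors with product $1$ indexed by the edges at $u$. For every other base line, let $W_u$ be a singleton.

The lines of our substitution are the triples $(u,w,z)$ with $w\in W_u$ and $z\in[\ell]$. We pad with zero lines. At row $(u,w,z)$ and column $(u',w',z')$, substitute
$$X_{uu'}+\delta\,\sigma_e\,w_e\,w'_e\,y_e(z,z')\qquad\text{if }e=uu'\in E(S),$$
and $X_{uu'}$ otherwise. Take the difference of two evaluations of $f$: one with all $\sigma_e=1$, and one with the sign of a single edge $e_0$ reversed. Extract the coefficient of $\delta^{|E(S)|}$.

In the expansion of $\hom_H$, call an edge *marked* if it contributes the second summand. Consider a vertex of $H$ sent to $u\in V(S)$. Its sum over $w$ vanishes unless its numbers of marked edges over the different edges at $u$ all have the same parity.

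The difference retains only terms with an odd number of marked edges over $e_0$. Since $S$ is connected, the number is then odd over every edge of $S$. In degree $|E(S)|$, it is exactly one. By the parity condition, the marked edges form a copy of $S$ in $H$.

The extracted coefficient is therefore $P(X)\operatorname{colhom}_{S,\ell}(y)$. Here $P$ is a sum over patterns $H$, copies of $S$ in $H$, and maps from $H$ to the base that are the identity on the copy. Each term is a positive multiple of $c_H$ times the monomial of the unmarked edges.

To see that $P\ne0$, choose $H\supseteq S$ with $c_H\ne0$ and as many vertices as possible, and map it injectively to the base. Any $H'$ contributing the same monomial maps onto the image of $H$, bijectively on edges. By maximality, this map is an isomorphism. So all contributions to this monomial are positive multiples of $c_H$. Choose constants $X$ with $P(X)\ne0$ and divide. ∎

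*Proof of Theorem D.* Apply Fact 2.2 and Lemma 8.2 with $\ell=4t^2$, where $t$ is a sufficiently small positive power of $n$. ∎

### 8.2 Hardness of subgraph polynomials

**Theorem 8.3.** *There is a constant $C$ with the following property. Let $n,t\ge2$ and let $F$ be an $n\times n$ matrix with entries in $\{0,1\}$ and $\tau(F)\ge(t\log n)^C$. Then*
$$\operatorname{perm}_t\preceq\operatorname{sub}_F\qquad\text{or}\qquad\operatorname{colhom}_{\Gamma_t,4t^2}\preceq\operatorname{sub}_F.$$

*Proof.* Take $k$ from Fact 2.2, put $\lambda=\lceil\log2n\rceil$, and take $\Lambda$ from Lemma 5.4. Choose a prime $p$ with $t\lambda<p\le2t\lambda$, and put
$$r=tp,\qquad s_0=10^5\Lambda,\qquad s_1=r(4\Lambda p+1),\qquad W=s_1+p.$$
All these numbers are polynomial in $t\log n$. By the choice of $C$, we may assume that $n\ge\tau=\tau(F)$ exceeds any fixed polynomial in them.

**Case 1: $F$ is not $\Lambda$-flat at one of the scales $s_0,s_1$.** Lemma 5.4 gives a test $Z$ of degree at most $d=\max\{s_0,s_1\}^2$ with non-zero sum over $\operatorname{Orb}(F)$.

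The functional $x^G\mapsto Z(G)$ is a differential operator of order at most $d$ evaluated at the all-ones matrix. Its value on $\operatorname{sub}_F$ thus depends only on the part $f(y)$ of $\operatorname{sub}_F(1+y)$ of degree at most $d$. By Lemma 5.1, summed over all profiles, it annihilates $\mathfrak T^k$. Hence $f(x-1)\notin\mathfrak T^k$.

Expand $f$ into homomorphism polynomials of patterns with at most $d$ edges and no isolated vertices. Each $\hom_H(x-1)$ is a combination of homomorphism polynomials of subgraphs of $H$. So some pattern with non-zero coefficient has treewidth at least $k$. Fact 2.2, Lemma 8.2, and interpolation give
$$\operatorname{colhom}_{\Gamma_t,4t^2}\preceq f\preceq\operatorname{sub}_F.$$

In the remaining cases, $F$ is flat at both scales. Lemmas 6.2 and 8.1 give a thin matrix $G$ with $\operatorname{vc}(G)\ge\tau/5$ and $\operatorname{sub}_G\preceq\operatorname{sub}_F$.

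**Case 2: $G$ or its transpose has $s_1$ rows of degree at least $W$.** Assume that $G$ does, and fix $s_1$ such rows. By Lemma 6.1, fewer than $s_1$ columns have more than $2\Lambda$ ones in them. Each of these rows therefore has $p$ ones in columns with at most $2\Lambda$ ones in these rows. The independence observation gives a set $R$ of $r$ rows such that each has $p$ columns in which it is the only row of $R$ with a $1$.

View a column on $R$ as a subset of $R$. Fix all row degrees by Lemma 8.1, and set the variables outside $R$ to $1$. We obtain
$$\sum_{A\in\mathcal A}c_A\,m_A,\qquad c_A>0.$$
Here $\mathcal A$ is a family of multisets of subsets of $R$, and $m_A$ sums the monomials of all matrices with column multiset $A$. All members have the same row degrees. Each arises from an ordered choice of $r$ rows of $G$, so $|\mathcal A|\le n^r$.

Take a design $U_1,\dots,U_{p^2}$ of $t$-subsets of $R$, and let $X_i$ be the set of singletons of $U_i$. Suppose that some $A\in\mathcal A$ contains $X_i$ and is the only member containing $A-X_i$. Prescribe all but $t$ columns to be $A-X_i$. What remains is $c_Am_{X_i}=c_A\operatorname{perm}_t$, and we are done.

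Otherwise, whenever $A\in\mathcal A$ contains $X_i$, there is another member $A-X_i+X'$. As the row degrees agree, $X'$ partitions $U_i$ into $t$ possibly empty sets. At least one of them has two or more elements.

Start with the column multiset of $G$. For $i=1,\dots,p^2$, either keep the current multiset or make such an exchange on $U_i$. The required singletons are always available, since each starts with multiplicity at least $p$ and is involved in $p$ steps. The number of columns of size at least two contained in $U_i$ increases if we exchange at step $i$, and no other step changes it. Different choices therefore give different members of $\mathcal A$. Hence
$$|\mathcal A|\ge2^{p^2}>n^r,$$
a contradiction.

**Case 3: fewer than $s_1$ rows and fewer than $s_1$ columns have degree at least $W$.** Restrict first the rows and then the columns to degree less than $W$. The cover number remains at least $\tau/6$, so there are at least that many non-zero columns. Keep only the columns of the most frequent positive degree, and call the result $G'$.

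This matrix has at least $\tau/(6W)$ columns, and hence at least $\tau/(6W^3)$ rows of one common positive degree. Each row shares a $1$-column with at most $W^2$ rows. Greedily choose $t$ rows $u_1,\dots,u_t$ of equal positive degree with disjoint neighbourhoods. For each $i$, choose a neighbour $c_i$ of $u_i$.

Extract the terms of $\operatorname{sub}_{G'}$ that

- have the same row degrees as $G'$, and
- agree with $G'$ on the rows $u_i$ and the columns $c_j$, except possibly on their $t\times t$ intersection.

All columns of $G'$ have equal degree. Consequently, in each extracted term, the intersection is a permutation matrix.

Permuting the rows $u_i$ together with their remaining neighbourhoods, which are disjoint and of equal size, preserves the set of extracted terms. It acts transitively on the permutation matrices in the intersection. Thus all of them occur equally often, and the identity occurs. Setting all other variables to $1$ gives a positive multiple of $\operatorname{perm}_t$. ∎

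*Proof of Theorem C.* The formula in the proof of Theorem B gives membership in $\mathsf{VF}$ when $\tau$ is bounded. Membership in $\mathsf{VNP}$ always holds, because $\operatorname{sub}_F$ is a scalar multiple of the sum of $x^{PFP'}$ over all pairs of permutation matrices $P,P'$.

Suppose that $\tau(F_n)\ge n^\varepsilon$ for all large $n$, and let $(g_\ell)\in\mathsf{VNP}$. By [Val79] and Fact 2.2, there is a polynomially bounded $t=t(\ell)$ such that $g_\ell$ is a projection of both polynomials in Theorem 8.3. Choose $n$ polynomial in $t$ and large enough that $\tau(F_n)\ge n^\varepsilon\ge(t\log n)^C$. Then $g_\ell\preceq\operatorname{sub}_{F_n}$. ∎
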